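\documentclass[a4paper,11pt,oneside]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[english]{babel}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Eg}{\mathbb E_g}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\DD}{\mathscr D}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\title{The mean-field monomer-dimer model with random activities.\\
A short proof of the exact solution.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The variational principle of Alberici, Contucci and Mingione for the mean-field
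monomer-dimer model with i.i.d.\ monomer activities is given a short proof.
The partition function is enclosed between two elementary bounds, valid for every volume
and every choice of the activities, and the result is obtained by taking their expectation.
Only a first logarithmic moment is required, and the finite-volume error is shown to be $O(1/N)$.
\end{abstract}

\section{Introduction}

This paper is concerned with the monomer-dimer model on the complete graph with $N$ vertices,
where every dimer has activity $w/N$ and the monomer activities $x_i$ are i.i.d.\ positive
random variables. It is a mean-field picture of diatomic molecules adsorbed on a surface with
impurities. The molecules interact only through the hard-core constraint, which forbids two
of them to share a site.

The rigorous theory of such systems goes back to Heilmann and Lieb \cite{HL}, who showed that
the hard-core constraint alone produces no phase transition. The mean-field model with an
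additional attraction was solved in \cite{ACMattr}, and the model on locally tree-like random
graphs in \cite{AC}. For the fluctuations caused by random activities see \cite{DK} on
cylinder graphs and \cite{LS} on graphs of bounded degree.

The model considered here was solved by Alberici, Contucci and Mingione \cite{ACM}.
Assuming $\E[x]<\infty$ and $\E[(\log x)^2]<\infty$, they proved that the quenched pressure
density converges to the maximum of
\[ \Phi(\xi)\,=\,-\frac{\xi^2}{2w}+\E[\log(\xi+x)]\;,\quad \xi\geq0\;, \]
and that the maximum point $\xi^*$ is characterised by
\[ \xi^*\,=\,\E\bigg[\frac{w}{\xi^*+x}\bigg]\;. \]
Their starting point is a Gaussian representation of the partition function $Z_N$, due to
Vladimirov \cite{V}. The resulting integrand is random and changes sign. To control it they
use a uniform law of large numbers, a gap estimate between the two half-lines, a tail
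estimate, the Laplace method on an event of high probability, and a second moment bound on
$\log Z_N$ outside that event. The later review \cite{ACMrev} outlines the same argument, and
we know of no other proof.

We show that all five steps can be dispensed with. For any $\xi>0$ we compare $Z_N$ directly
with the single number $e^{-N\xi^2/(2w)}\prod_i(\xi+x_i)$. For the lower bound we take the
Gaussian expectation term by term. The odd terms vanish and the even ones are positive, so no
cancellation has to be estimated, and the parity constraint is absorbed by one vertex.
For the upper bound we apply $1+u\leq e^u$ to each factor, which leaves an explicit Gaussian
integral. At $\xi=\xi^*$ the logarithms of the two bounds differ on average by $O(1)$.
This proves the whole theorem of \cite{ACM} under the weaker hypothesis
$\E[|\log x|]<\infty$, together with a rate of convergence.

The Gaussian representation, the empirical function $\Phi_N$, the comparison of the negative
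half-line with the positive one and the derivation of the explicit bounds on $\xi^*$ are taken
from \cite{V,ACM}, and are proved again where needed. Replacing a concave function by its
tangent is a standard device in mean-field theory. Estimating a weighted count of matchings
through the value of a polynomial at a well-chosen positive point is in the spirit of the
capacity method (see \cite{GL}), although no result of that theory is used.

The material is arranged as follows. Section \ref{sec:gauss} contains the Gaussian
representation and an inequality for Gaussian moments. In Section \ref{sec:random} we prove
the variational principle, Theorem \ref{thm:main}. In Section \ref{sec:self} we observe that
the same bounds also give self-averaging. The appendix records the textbook Gaussian formulas
on which the argument rests.

\section{Gaussian representation on the complete graph}\label{sec:gauss}

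Here the activities are arbitrary positive numbers. After defining the model we express its
partition function through the moments of one Gaussian variable, and we bound those moments
from below.

\begin{df}
A \textit{dimer configuration} on $\{1,\dots,N\}$ is a family $D$ of disjoint two-element
subsets, the \textit{dimers}. The vertices left uncovered are the \textit{monomers}; they form
the set $M(D)$. Write $\DD_N$ for the set of all dimer configurations. Given $w>0$ and
$x_1,\dots,x_N>0$, the \textit{partition function} is
\begin{equation}\label{eq:Z}
Z_N\,:=\,\sum_{D\in\DD_N}\Big(\frac wN\Big)^{|D|}\prod_{i\in M(D)}x_i\;.
\end{equation}
The \textit{Gibbs measure} gives to each $D$ a probability proportional to its term in
\eqref{eq:Z}, and $\langle\,\cdot\,\rangle_N$ is the corresponding average.
\end{df}

Throughout the paper $g$ is a centred Gaussian variable of variance $w/N$, and $\Eg$ is the
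expectation over $g$ alone.

\begin{prop}[Gaussian representation \cite{V,ACM}]\label{prop:gauss}
With $A$ ranging over the subsets of $\{1,\dots,N\}$,
\begin{equation}\label{eq:gauss}
Z_N\,=\,\sum_{|A|\text{ even}}\Eg\big[g^{|A|}\big]\prod_{i\notin A}x_i
\,=\,\Eg\bigg[\prod_{i=1}^N(g+x_i)\bigg]\;.
\end{equation}
\end{prop}

\begin{proof}
Group the terms of \eqref{eq:Z} according to the set $A$ covered by the dimers. A set with
$|A|=2m$ has $(2m-1)!!$ partitions into pairs, and $(2m-1)!!\,(w/N)^m=\Eg[g^{2m}]$ by
\eqref{eq:A}. This is the first equality. For the second one, expand the product and recall
that the odd moments of $g$ are zero.
\end{proof}

Every term of the sum in \eqref{eq:gauss} is positive, so the terms may be estimated
separately. The following form of Stirling's inequality serves this purpose.

\begin{prop}[Moment inequality]\label{prop:moment}
For every $\xi>0$ and every integer $m\geq0$,
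\begin{equation}\label{eq:moment}
\Eg\big[g^{2m}\big]\,\geq\,\xi^{2m}\,e^{-N\xi^2/(2w)}\;.
\end{equation}
\end{prop}

\begin{proof}
Put $\lambda:=N\xi^2/w$. Then
\[ \log\frac{\Eg[g^{2m}]}{\xi^{2m}}\,=\,\sum_{j=1}^m\log\frac{2j-1}{\lambda}
\,\geq\,\frac12\int_0^{2m}\log\frac u\lambda\;\dd u
\,\geq\,\frac12\int_0^{\lambda}\log\frac u\lambda\;\dd u\,=\,-\frac\lambda2\;. \]
The first inequality holds because the mean of a concave function over $[2j-2,2j]$ is at most
its value at the midpoint. The second holds because the integrand is negative for $u<\lambda$
and positive for $u>\lambda$.
\end{proof}

\section{The model with random monomer activities}\label{sec:random}

We now let the monomer activities be random and compute the quenched pressure density.
The symbols $\E$ and $\Prob$ refer to the activities, and $x$ stands for a variable with their
common law.

\begin{thm}\label{thm:main}
Fix $w>0$ and let $x_1,x_2,\dots$ be positive i.i.d.\ random variables with
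$\E[|\log x|]<\infty$. The function
\[ \Phi(\xi)\,:=\,-\frac{\xi^2}{2w}+\E[\log(\xi+x)]\;,\quad\xi\geq0\;, \]
has a unique maximum point $\xi^*$. This point is positive and is the unique solution in
$[0,\infty[$ of
\begin{equation}\label{eq:fixed}
\xi\,=\,\E\bigg[\frac{w}{\xi+x}\bigg]\;.
\end{equation}
For every $N\geq1$
\begin{equation}\label{eq:rate}
-\log2-\E\Big[\Big|\log\frac{x}{\xi^*}\Big|\Big]
\;\leq\;\E[\log Z_N]-N\,\Phi(\xi^*)\;\leq\;\log2+\frac12\;,
\end{equation}
and in particular
\begin{equation}\label{eq:var}
\lim_{N\to\infty}\frac1N\,\E[\log Z_N]\,=\,\sup_{\xi\geq0}\Phi(\xi)\;.
\end{equation}
Finally
\begin{equation}\label{eq:bounds}
\frac{-\E[x]+\sqrt{\E[x]^2+4w}}{2}\,\lor\,
\sup_{t>0}\frac{-t+\sqrt{t^2+4w\,\Prob(x\leq t)}}{2}
\;\leq\;\xi^*\;\leq\;\sqrt w\,\land\,\E\Big[\frac wx\Big]\;,
\end{equation}
where the first expression is read as $0$ if $\E[x]=\infty$.
\end{thm}

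Since $\E[(\log x)^2]<\infty$ implies $\E[|\log x|]<\infty$, this statement contains the main
theorem of \cite{ACM}. The physical consequences drawn there carry over to the weaker
hypothesis with the same argument. We record them first; they play no part in the proof of the
theorem.

\begin{cor}\label{cor:density}
The limit $p(w)$ in \eqref{eq:var} is a smooth function of $w>0$, and the dimer density
$\frac1N\E[\langle|D|\rangle_N]$ converges to $w\,p'(w)=(\xi^*)^2/(2w)$.
\end{cor}

\begin{proof}
For $k\geq1$ the $k$-th derivative of $\xi\mapsto\log(\xi+x)$ is bounded in modulus by
$(k-1)!\,\xi^{-k}$. Hence $\Phi$ is smooth in $(w,\xi)\in\,]0,\infty[^2$, with
$\partial_\xi^2\Phi\leq-1/w$. By the implicit function theorem $\xi^*$ and $p$ are smooth in
$w$, and $p'(w)=\partial_w\Phi(\xi^*)=(\xi^*)^2/(2w^2)$. As a function of $\log w$,
$\frac1N\E[\log Z_N]$ is convex and its derivative is the dimer density. It remains to recall
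that the derivatives of convex functions converge wherever their pointwise limit is
differentiable.
\end{proof}

We turn to the proof of Theorem \ref{thm:main}. First we locate the maximum of $\Phi$. Next we
bound $Z_N$ from both sides for fixed activities. The expectation of these bounds will be
\eqref{eq:rate}.

\begin{lem}\label{lem:Phi}
Equation \eqref{eq:fixed} has exactly one solution $\xi^*$ in $[0,\infty[\,$. It is positive,
it is the only maximum point of $\Phi$, and it satisfies \eqref{eq:bounds}.
\end{lem}

\begin{proof}
\textbf{I.} The right-hand side of \eqref{eq:fixed} is positive and decreasing on
$[0,\infty[\,$, possibly infinite at $0$. On $]0,\infty[$ it is finite and continuous, by
dominated convergence. So it meets the identity function exactly once, at a point $\xi^*>0$.

\textbf{II.} $\Phi$ is finite, since $\log x\leq\log(\xi+x)\leq\log(1+\xi)+|\log x|$.
By concavity $\log(\xi+x)\leq\log(\xi^*+x)+\frac{\xi-\xi^*}{\xi^*+x}$. Taking the expectation
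and using \eqref{eq:fixed}, we get for all $\xi\geq0$
\[ \Phi(\xi)-\Phi(\xi^*)\,\leq\,-\frac{\xi^2-(\xi^*)^2}{2w}+\frac{(\xi-\xi^*)\,\xi^*}{w}
\,=\,-\frac{(\xi-\xi^*)^2}{2w}\;. \]
Thus $\xi^*$ is the only maximum point.

\textbf{III.} Dropping either term of the denominator in \eqref{eq:fixed} gives
$\xi^*\leq w/\xi^*$ and $\xi^*\leq\E[w/x]$. Jensen's inequality gives
$\xi^*(\xi^*+\E[x])\geq w$, and restricting the expectation to $\{x\leq t\}$ gives
$\xi^*(\xi^*+t)\geq w\,\Prob(x\leq t)$. Solving for $\xi^*$ yields \eqref{eq:bounds}.
\end{proof}

\begin{lem}\label{lem:two}
For $\xi>0$ define
\[ \Phi_N(\xi)\,:=\,-\frac{\xi^2}{2w}+\frac1N\sum_{i=1}^N\log(\xi+x_i)\;,\qquad
s_N(\xi)\,:=\,\frac1N\sum_{i=1}^N\frac{w}{\xi+x_i}\;. \]
Then for all $N\geq1$, all $x_1,\dots,x_N>0$ and all $\xi>0$
\begin{equation}\label{eq:two}
-\log2-\Big|\log\frac{x_1}{\xi}\Big|\;\leq\;\log Z_N-N\,\Phi_N(\xi)
\;\leq\;\log2+\frac{N}{2w}\,\big(s_N(\xi)-\xi\big)^2\;.
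\end{equation}
\end{lem}

\begin{proof}
{[\textit{Upper bound}]} Write $s:=s_N(\xi)$. From $1+u\leq e^u$ we have
\[ |g+x_i|\,\leq\,|g|+x_i\,\leq\,(\xi+x_i)\,\exp\bigg(\frac{|g|-\xi}{\xi+x_i}\bigg)\;. \]
Multiply over $i$ and insert the result in the last expression of \eqref{eq:gauss}. Since
$\Eg[e^{t|g|}]\leq\Eg[e^{tg}+e^{-tg}]=2\,e^{wt^2/(2N)}$, the choice $t=Ns/w$ gives
\[ Z_N\,\leq\,\Eg\Big[e^{Ns(|g|-\xi)/w}\Big]\prod_{i=1}^N(\xi+x_i)
\,\leq\,2\,e^{N(s^2-2s\xi)/(2w)}\prod_{i=1}^N(\xi+x_i)
\,=\,2\,e^{N(s-\xi)^2/(2w)}\,e^{N\Phi_N(\xi)}\;. \]

\noindent[\textit{Lower bound}] Apply \eqref{eq:moment} to each term of the sum in
\eqref{eq:gauss}:
\[ Z_N\,\geq\,e^{-N\xi^2/(2w)}\sum_{|A|\text{ even}}\xi^{|A|}\prod_{i\notin A}x_i\;. \]
For each $B\subseteq\{2,\dots,N\}$ exactly one of the sets $B$ and $B\cup\{1\}$ has even size.
The vertex $1$ contributes the factor $x_1$ in the first case and $\xi$ in the second, so at
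least $\xi\land x_1$ in both. Summing freely over $B$ we obtain
\[ Z_N\,\geq\,e^{-N\xi^2/(2w)}\,(\xi\land x_1)\prod_{i=2}^N(\xi+x_i)
\,=\,\frac{\xi\land x_1}{\xi+x_1}\;e^{N\Phi_N(\xi)}\;. \]
The last fraction is at least
$\frac12\,\frac{\xi\land x_1}{\xi\lor x_1}=\frac12\,e^{-|\log(x_1/\xi)|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Lemma \ref{lem:Phi}, only \eqref{eq:rate} is left. Take $\xi=\xi^*$ in
\eqref{eq:two}. Clearly $\E[\Phi_N(\xi^*)]=\Phi(\xi^*)$. Moreover $s_N(\xi^*)$ is the average of
$N$ i.i.d.\ variables which lie in $[0,w/\xi^*]$ and, by \eqref{eq:fixed}, have mean $\xi^*$.
Their second moment is therefore at most $(w/\xi^*)\,\xi^*=w$, whence
\begin{equation}\label{eq:variance}
\frac{N}{2w}\;\E\Big[\big(s_N(\xi^*)-\xi^*\big)^2\Big]\,\leq\,\frac12\;.
\end{equation}
So both bounds in \eqref{eq:two} are integrable, hence so is $\log Z_N$, and the expectation of
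\eqref{eq:two} gives \eqref{eq:rate}.
\end{proof}

\begin{rk}
When all the activities equal a constant $x$, one has $\xi^*=\frac12(-x+\sqrt{x^2+4w})$ and
$s_N(\xi^*)=\xi^*$. In this case \eqref{eq:two} determines $Z_N$ up to a factor independent of
$N$, and the classical pressure of the complete graph \cite{HL,ACMattr} is recovered.
\end{rk}

\section{Self-averaging of the pressure density}\label{sec:self}

Almost sure convergence of the pressure density was obtained in \cite{ACM} when $\E[x]$ and
$\E[x^{-1}]$ are finite. It came from a martingale concentration inequality, which also covers
random dimer activities. For the model \eqref{eq:Z} it can be read off Lemma \ref{lem:two},
with no further hypothesis.

\begin{thm}\label{thm:self}
Under the assumptions of Theorem \ref{thm:main}, $\frac1N\log Z_N\to\Phi(\xi^*)$ almost surely.
If in addition $\E[(\log x)^2]<\infty$, then $N^{-1/2}\big(\log Z_N-N\Phi(\xi^*)\big)$ converges
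in law to a centred Gaussian variable of variance $\Var[\log(\xi^*+x)]$.
\end{thm}

\begin{proof}
By the ordinary strong law of large numbers, $\Phi_N(\xi^*)\to\Phi(\xi^*)$ and
$s_N(\xi^*)\to\xi^*$ almost surely. Dividing \eqref{eq:two} by $N$ proves the first claim.
By \eqref{eq:two} and \eqref{eq:variance}, $\log Z_N-N\Phi_N(\xi^*)$ is bounded in $L^1$
uniformly in $N$. The second claim thus reduces to the central limit theorem for
$\sum_{i=1}^N\log(\xi^*+x_i)$.
\end{proof}

\section*{Appendix}
\renewcommand{\thethm}{A\arabic{thm}}
\setcounter{thm}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

For reference we list the classical formulas used above, with the convention
$(2m-1)!!=\prod_{j=1}^m(2j-1)$, equal to $1$ for $m=0$.

\begin{thm}[Gaussian moments and pairings]
If $g$ is a centred Gaussian variable of variance $v$, then for $t\in\R$ and integer $m\geq0$
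\begin{equation}\label{eq:A}
\Eg\big[e^{tg}\big]=e^{vt^2/2}\;,\qquad \Eg\big[g^{2m+1}\big]=0\;,\qquad
\Eg\big[g^{2m}\big]=(2m-1)!!\;v^m\;.
\end{equation}
A set of $2m$ elements has $(2m-1)!!$ partitions into pairs.
\end{thm}

The first identity follows by completing the square, and the other two by comparing its Taylor
coefficients. The pairings are counted by induction, since a given element has $2m-1$ possible
partners.

\begin{thebibliography}{9}

\bibitem{AC} D. Alberici, P. Contucci,
\textit{Solution of the monomer-dimer model on locally tree-like graphs. Rigorous results},
arXiv:1305.0838.

\bibitem{ACMattr} D. Alberici, P. Contucci, E. Mingione,
\textit{A mean-field monomer-dimer model with attractive interaction. The exact solution},
arXiv:1311.6551.

\bibitem{ACM} D. Alberici, P. Contucci, E. Mingione,
\textit{A mean-field monomer-dimer model with randomness: exact solution and rigorous results},
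J. Stat. Phys. \textbf{160}, 1721--1732 (2015), arXiv:1409.6192.

\bibitem{ACMrev} D. Alberici, P. Contucci, E. Mingione,
\textit{Mean-field monomer-dimer models. A review}, arXiv:1612.09181.

\bibitem{DK} P. S. Dey, K. Krishnan,
\textit{Disordered monomer-dimer model on cylinder graphs}, arXiv:2109.12716.

\bibitem{GL} L. Gurvits, J. Leake,
\textit{Counting matchings via capacity preserving operators}, arXiv:1804.04351.

\bibitem{HL} O. J. Heilmann, E. H. Lieb,
\textit{Theory of monomer-dimer systems}, Commun. Math. Phys. \textbf{25}, 190--232 (1972).

\bibitem{LS} W.-K. Lam, A. Sen,
\textit{Central limit theorem in disordered monomer-dimer model}, arXiv:2208.02151.

\bibitem{V} I. G. Vladimirov,
\textit{The monomer-dimer problem and moment Lyapunov exponents of homogeneous Gaussian random
fields}, arXiv:1204.1674.

\end{thebibliography}

\end{document}
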